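# Modeling Global Spatio-temporal Dependence Through Gneiting Covariances of Great-circle Distance: The Sharp Validity Condition

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Gneiting class is a standard family of nonseparable spatio-temporal covariance functions, in which spatial distance is divided by a function of the time lag. For global data the natural distance is the great-circle distance $\theta$. With this distance, the model $\psi(u^2)^{-\delta}\varphi\{\theta/\psi(u^2)\}$ was known to be valid for generalized Stieltjes functions $\varphi$, which exclude the exponential and Matérn functions. We settle the general case. On the sphere $\mathbb S^d$, $d\ge2$, the model is valid for all completely monotone $\varphi$ and all Bernstein functions $\psi$ if and only if $\delta\ge(3d+1)/2$. For the Earth, the condition is $\delta\ge7/2$. When distance is divided by $\psi^{1/2}$, as in the Gneiting–Matérn class, the Euclidean exponent $d/2$ fails on every sphere, while $d/2+1/4$ suffices. The sufficient conditions also cover time-varying range and smoothness.

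**Some key words:** Bernstein functions, Complete monotonicity, Gneiting class, Great-circle distance, Spatio-temporal covariance.

## 1 Introduction

Satellite records and climate model output cover the whole planet and evolve in time. A Gaussian process model for such data needs a valid, that is, nonnegative definite, covariance function on a sphere cross time. In Euclidean space, a common choice is the class of Gneiting (2002),
$$
C(\mathbf h,u)=\psi(u^2)^{-d/2}\,\varphi\{\|\mathbf h\|^2/\psi(u^2)\},\qquad(\mathbf h,u)\in\mathbb R^d\times\mathbb R, \tag{1}
$$
where $\varphi$ is completely monotone and $\psi$ is a positive Bernstein function. Its validity rests on Gaussian scale mixtures. This argument is unavailable on spheres, where the Gaussian function of great-circle distance is not a covariance (Gneiting, 2013; Porcu et al., 2018).

Several substitutes have been developed. Porcu et al. (2016) exchanged the roles of space and time. They also treated $\psi^{-3}\varphi(\theta\psi)$ on $\mathbb S^2$, whose spatial range shrinks with the time lag instead of growing. White and Porcu (2019) posed the direct adaptation
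$$
C(\theta,u)=\psi(u^2)^{-\delta}\,\varphi\{\theta/\psi(u^2)\},\qquad(\theta,u)\in[0,\pi]\times\mathbb R, \tag{2}
$$
with $\delta=1$. They proved it valid for Stieltjes functions $\varphi$, and noted that the Matérn family is not covered. Menegatto (2020) allowed generalized Stieltjes functions of order at most $\delta$; see also Barbosa and Menegatto (2020), and Porcu et al. (2023) for networks.

Generalized Stieltjes functions decay no faster than a power. These results therefore leave open whether any exponent makes (2) valid for all completely monotone $\varphi$, or even for $\varphi(r)=e^{-cr}$. The answer cannot be read off from the plane, since positive definiteness need not transfer from $\mathbb R^d$ to $\mathbb S^d$ in even dimensions (Huang and Zhang, 2026).

We answer this question and find the best exponent. Our starting point is the idea of Qadir and Sun (2022), who build on Apanasovich et al. (2012). They regard time points as the components of a multivariate spatial process, so that time enters only through a conditionally negative definite kernel of scale parameters. On the sphere, this view reduces validity to the complete monotonicity of a sequence of explicit functions. The main work is to prove that monotonicity at the critical exponent, for all spherical frequencies.

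Section 2 gives the reduction, Section 3 states the main results, and Section 4 discusses their scope. The proofs are in the Supplementary Material.

## 2 The Spherical Model and the Preliminary Analysis

A function on $(0,\infty)$ is completely monotone (CM) if it is the Laplace transform of a nonnegative measure. Products and finite pointwise limits of CM functions are CM, and so is $x\mapsto F(\sqrt x)$ when $F$ is CM. The function $\varphi$ is always taken to be CM with $\varphi(0)<\infty$.

A symmetric kernel $\Psi$ on a set $\mathcal T$ is conditionally negative definite (cnd) if $\sum c_ic_j\Psi(t_i,t_j)\le0$ whenever $\sum c_i=0$. Examples are $\psi(|t-t'|^2)$ and $a(t)+a(t')$. If $\Psi>0$ is cnd, then $F(\Psi)$ is nonnegative definite for every CM function $F$, and $\Psi^\beta$ is cnd for $0<\beta\le1$ (Berg et al., 1984, Chapter 3).

For $\delta,\beta>0$, consider
$$
C\{(\mathbf s,t),(\mathbf s',t')\}=\frac1{\Psi(t,t')^{\delta}}\,\varphi\left\{\frac{\theta(\mathbf s,\mathbf s')}{\Psi(t,t')^{\beta}}\right\},\qquad \mathbf s,\mathbf s'\in\mathbb S^d,\quad t,t'\in\mathcal T. \tag{3}
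$$
We call $\delta$ *admissible* for $(d,\beta)$ if (3) is valid for every $\varphi$, every set $\mathcal T$ and every cnd kernel $\Psi>0$.

Let $P_{n,d}$ be the Gegenbauer polynomial of degree $n$ and index $(d-1)/2$, normalized by $P_{n,d}(1)=1$. Define
$$
f_{n,d}(\theta)=P_{n,d}(\cos\theta)\sin^{d-1}\theta,\qquad B_n(c)=\int_0^\pi e^{-c\theta}f_{n,d}(\theta)\,d\theta,\qquad F_n(x)=x^{-\delta}B_n(x^{-\beta}).
$$

**Proposition 1.** *The following are equivalent:*

*(a) $\delta$ is admissible for $(d,\beta)$;*

*(b) $(1+u^2)^{-\delta}\exp\{-c\theta/(1+u^2)^\beta\}$ is valid on $\mathbb S^d\times\mathbb R$ for every $c>0$;*

*(c) $F_n$ is CM for every $n\ge0$.*

Thus a single stationary family decides admissibility. By (c), an exponent larger than an admissible one is admissible, and so is a positive limit of admissible exponents.

The coefficients $B_n$ are known in other forms (Lantuéjoul et al., 2019; Alegría et al., 2020). We need the following factorization. Let $\Pi_m(x)=\prod(1+k^2x^2)$, the product being over the positive integers $k=m,m-2,\ldots$, with $\Pi_m=1$ for $m\le0$.

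**Proposition 2.** *For $n\ge0$, $d\ge1$ and $x>0$,*
$$
B_n(1/x)=(d-1)!\,x^d\,\{1+(-1)^{n+d}e^{-\pi/x}\}\,R_{n,d}(x),\qquad R_{n,d}=\frac{\Pi_{n-2}}{\Pi_{n+d-1}}. \tag{4}
$$

The term $e^{-\pi/x}$ comes from the antipodal point and has no Euclidean counterpart.

## 3 Covariance Model Construction and Validity

### 3.1 The sharp validity condition

**Theorem 1.** *Let $\beta=1$.*

*(i) For $d\ge2$, the exponent $\delta$ is admissible if and only if $\delta\ge(3d+1)/2$. The same condition is necessary and sufficient for (2) to be valid for all $\varphi$ and $\psi$.*

*(ii) For $d=1$, the admissible exponents form an interval $[\delta_1,\infty)$ with $2<\delta_1\le5/2$.*

The threshold comes from the high-frequency limit of $F_n$, which is $x^{d-\delta}(1+x^2)^{-(d+1)/2}$. The complete monotonicity of this limit is classical (Fields and Ismail, 1975; Gasper, 1975). Theorem 1 shows that curvature and the antipode impose no further restriction when $d\ge2$, whereas on the circle they do.

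Since $\Psi^\beta$ is cnd, every $\delta\ge\beta(3d+1)/2$ is also admissible when $d\ge2$ and $0<\beta\le1$.

### 3.2 Gneiting–Matérn and time-varying models

The Gneiting–Matérn class corresponds to $\beta=1/2$. In Euclidean space it is valid with $\delta=d/2$, by (1).

**Theorem 2.** *Let $\beta=1/2$ and $d\ge1$.*

*(i) The exponent $\delta$ is admissible if and only if $F_0$ and $F_1$ are CM.*

*(ii) Every $\delta\ge d/2+1/4$ is admissible.*

*(iii) There is no $c>0$ for which $(1+u^2)^{-d/2}\exp\{-c\theta/(1+u^2)^{1/2}\}$ is valid on $\mathbb S^d\times\mathbb R$.*

*In particular, the least admissible exponent lies in $(d/2,\ d/2+1/4]$.*

By (iii), substituting great-circle distance into the Euclidean model can give an invalid covariance, however short the range. Part (ii) repairs this, and yields a spherical version of the model of Qadir and Sun (2022).

Write $M_\nu(r)=2^{1-\nu}r^\nu K_\nu(r)/\Gamma(\nu)$ and $G(\nu)=\Gamma(\nu)\Gamma(1/2-\nu)$. For arbitrary functions $\alpha(t)>0$ and $0<\nu(t)<1/2$, and a constant $\bar\alpha>0$, put
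$$
\Psi(t,t')=\frac{\psi(|t-t'|^2)-\psi(0)}{\bar\alpha^2}+\frac{\alpha(t)^{-2}+\alpha(t')^{-2}}2,\qquad\bar\nu=\frac{\nu(t)+\nu(t')}2 .
$$

**Corollary 1.** *For $\delta\ge d/2+1/4$, the function*
$$
\frac{G(\bar\nu)}{\sqrt{G\{\nu(t)\}G\{\nu(t')\}}}\;\frac{M_{\bar\nu}\{\theta/\Psi(t,t')^{1/2}\}}{\{\alpha(t)\alpha(t')\Psi(t,t')\}^{\delta}}
$$
*is valid on $\mathbb S^d\times\mathbb R$. The same holds for $\nu\equiv1/2$, with the first factor omitted.*

At $t=t'$ this is the Matérn correlation $M_{\nu(t)}\{\alpha(t)\theta\}$. The bound $\nu\le1/2$ cannot be relaxed for great-circle distance (Gneiting, 2013).

## 4 Discussion

Theorem 1 determines when the Gneiting class with great-circle distance is valid on each sphere of dimension at least two. The index set in (3) is arbitrary, so the sufficient conditions also cover circular time and multivariate fields. Taking $\mathcal T=\mathbb S^d\times\mathbb R$ and restricting to the diagonal allows the range to vary in space as well.

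The condition is sharp for the class as a whole, and particular pairs $(\varphi,\psi)$ may allow smaller exponents. For the circle, and for $\beta=1/2$, we have bounded the least exponent but not found its value.

---

# Supplementary Material

Except in the proof of Corollary 1, $t>0$ now denotes the Laplace variable. We write $F\leftrightarrow g$ when $F(x)=\int_0^\infty e^{-xt}g(t)\,dt$. Put $\epsilon=(-1)^n$, $\rho=\sqrt{t/\pi}$ and $\operatorname{sinc}v=\sin v/v$. We use the standard pairs
$$
\frac{1\pm e^{-\pi/x}}{\sqrt x}\leftrightarrow\frac{1\pm\cos(2\pi\rho)}{\sqrt{\pi t}}\ge0,\qquad\frac1{x(1+k^2x^2)}\leftrightarrow1-\cos\frac tk\ge0, \tag{S1}
$$
$$
x^{-j-1}e^{-\pi/x}\leftrightarrow\rho^jJ_j(2\pi\rho),\qquad x^{-3/2}e^{-\theta/x}\leftrightarrow\frac{\sin(2\sqrt{t\theta})}{\sqrt{\pi\theta}}. \tag{S2}
$$
For $k=0$, read $1-\cos(t/k)$ as $1$. Recall that $|J_j|\le1$ on the real line.

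## S1 Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Clearly (a) implies (b).

*(c) implies (a).* A continuous function of $\theta$ with nonnegative Gegenbauer coefficients is the sum of its Gegenbauer series, and each $P_{n,d}(\cos\theta)$ is valid on $\mathbb S^d$ (Schoenberg, 1942). Hence, for $c>0$ and certain constants $\omega_n>0$,
$$
\Psi^{-\delta}e^{-c\theta/\Psi^\beta}=c^{-\delta/\beta}\sum_n\omega_nF_n(c^{-1/\beta}\Psi)\,P_{n,d}(\cos\theta).
$$
Every term is a product of valid kernels. For $c=0$, the kernel $\Psi^{-\delta}$ is also valid. Integrating over $c$ gives (3).

*(b) implies (c).* Expanding the exponential gives $F_n\leftrightarrow g_n$, where
$$
g_n(t)=\sum_{j\ge0}\frac{(-1)^j\,t^{\delta+\beta j-1}}{j!\,\Gamma(\delta+\beta j)}\int_0^\pi\theta^jf_{n,d}(\theta)\,d\theta .
$$
This function is continuous, and $\int e^{-xt}|g_n(t)|\,dt<\infty$ for all $x>0$.

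The Gegenbauer coefficients of a valid function on $\mathbb S^d\times\mathbb R$ are positive definite in $u$ (Berg and Porcu, 2017). So (b) makes $F_n(a+u^2)$ positive definite for every $a>0$. It is the Fourier transform of the integrable function
$$
\tau\mapsto\int_0^\infty g_n(t)(4\pi t)^{-1/2}e^{-at-\tau^2/(4t)}\,dt,
$$
which is continuous, and therefore nonnegative, for $\tau\ne0$. Taking $\tau=2t_0\sqrt a$ gives
$$
\sqrt a\int_0^\infty g_n(t)\,t^{-1/2}e^{-a(t-t_0)^2/t}\,dt\ge0 .
$$
As $a\to\infty$, the left side tends to $\sqrt\pi\,g_n(t_0)$. Thus $g_n\ge0$. ∎

**Proof of Proposition 2.** Let $m=n+d-1$. The function $f=f_{n,d}$ is a trigonometric polynomial with frequencies among $-m,-m+2,\ldots,m$. Since $f(\theta+\pi)=(-1)^mf(\theta)$,
$$
B_n(c)=\{1-(-1)^me^{-\pi c}\}\,L(c),\qquad L(c)=\int_0^\infty e^{-c\theta}f(\theta)\,d\theta=\frac{p(c)}{\prod_k(c-ik)} .
$$
The product runs over those $m+1$ frequencies, and $p$ is a polynomial. As $f(\theta)\sim\theta^{d-1}$ at zero, $p$ has degree $n$ and leading coefficient $(d-1)!$. As $f$ has parity $(-1)^{d-1}$, $p$ has parity $(-1)^n$. This settles $n=0,1$.

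Now let $|k|\le n-2$ and $k\equiv n\pmod2$. Then $B_n(ik)=0$: the cosine part vanishes by orthogonality, and the sine part by the symmetry $\theta\mapsto\pi-\theta$. For either parity of $d$, the factor multiplying $p$ in $B_n$ is finite and nonzero at $ik$. So $p$ has these $n-1$ zeros, and by parity its remaining factor is $c$. Setting $c=1/x$ gives (4). ∎

## S2 Proof of Theorem 1

Here $\beta=1$. By Proposition 1, it suffices to decide when all the $F_n$ are CM.

### S2.1 Necessity and the circle

Fix $x>0$ and let $\ell(v)=\log(1+v^2x^2)$. For $m=n+O(1)$, the midpoint rule gives
$$
\log\Pi_m(x/n)=\frac n2\int_0^{(m+1)/n}\ell(v)\,dv+O(1/n).
$$
By (4), it follows that
$$
\frac{n^{d-\delta}F_n(x/n)}{(d-1)!}\longrightarrow F(x)=x^{d-\delta}(1+x^2)^{-(d+1)/2}.
$$
If all $F_n$ are CM, so is $F$, and then $|F(x+i)|\le F(x)$. Letting $x\downarrow0$ forces $\delta-d\ge(d+1)/2$.

For $d=1$ we have $F_n(x)=x^{1-\delta}(1-\epsilon e^{-\pi/x})/(1+n^2x^2)$. This is CM for $\delta=5/2$, by (S1). For $\delta=2$ and odd $n$, expansion in $1/x$ and (S2) give
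$$
g_n(t)=1-\cos(t/n)+\sum_{j\ge1}(-1)^{j-1}(\rho/n)^{2j}J_{2j}(2\pi\rho).
$$
Take $n=2m^2+1$ and $t=2\pi n$. Then $g_n(t)=(2/n)\{J_2(2\pi\rho)+O(1/n)\}$, with $2\pi\rho=4\pi m+o(1)$. Since $J_2(2\pi\rho)\sim-(4\pi^2m)^{-1/2}$, this is negative for large $m$. Part (ii) follows.

### S2.2 Reduction to two base cases, and small $t$

From now on $\delta=(3d+1)/2$, so that
$$
F_n(x)=(d-1)!\,x^{-(d+1)/2}\{1+(-1)^{n+d}e^{-\pi/x}\}R_{n,d}(x).
$$
Passing from $d$ to $d+2$ multiplies $F_n$ by $d(d+1)/[x\{1+(n+d+1)^2x^2\}]$, which is CM. It remains to prove $g_n\ge0$ for $d=2$ and $d=3$.

**Lemma S1.** *Let $d\in\{2,3\}$ and $m=n+d-1$. Then $R_{n,d}$ is a convex combination of functions $\{(1+m^2x^2)(1+k^2x^2)\}^{-1}$ with $0\le k<m$. Moreover, $g_n(t)\ge0$ for $t\le5.1m$.*

*Proof.* For $d=3$, $R_{n,3}$ is the single function with $k=n$. For $d=2$, the poles and zeros of $\Pi_{n-2}/\Pi_{n-1}$ in the variable $x^2$ interlace, with a pole nearest the origin. Its partial fraction coefficients are therefore nonnegative, which proves the first claim.

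Next, with the second term read as zero when $k=0$,
$$
\frac1{x(1+m^2x^2)(1+k^2x^2)}\leftrightarrow\frac{t^2}{2(m^2-k^2)}\left(\operatorname{sinc}^2\frac t{2m}-\operatorname{sinc}^2\frac t{2k}\right).
$$
The function $\operatorname{sinc}$ decreases on $[0,\pi]$, and $\operatorname{sinc}(2.55)>0.218>\sup_{v\ge\pi}|\operatorname{sinc}v|$. So the inverse transform of $R_{n,d}(x)/x$ is nonnegative on $(0,5.1m]$. The remaining factor of $F_n$ is CM by (S1), and a convolution at $t$ involves only values on $(0,t)$. ∎

### S2.3 The case $d=3$

Let $a=n$ and $b=n+2$. By Lemma S1 we may assume $t\ge5b$. Write $g_n/2=g^0-\epsilon g^1$, where $x^{-2}R_{n,3}\leftrightarrow g^0$ and $x^{-2}e^{-\pi/x}R_{n,3}\leftrightarrow g^1$. Partial fractions and (S2) give
$$
g^0=t-\frac{b^3\sin(t/b)-a^3\sin(t/a)}{b^2-a^2},\qquad g^1=\rho J_1(2\pi\rho)-\frac{b^3U(\rho/b)-a^3U(\rho/a)}{b^2-a^2}.
$$
Terms with $a=0$ are omitted, and $U(r)=\sum_{j\ge0}(-1)^jr^{2j+1}J_{2j+1}(2\pi\rho)$ is a Lommel function (Watson, 1944, §16.5).

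*Suppose $t\le2n^2$.* For $a\le k\le b$,
$$
|\partial_k\{k^3\sin(t/k)\}|\le k(9k^2+t^2)^{1/2}\le1.17kt,
$$
so $g^0\ge0.415t$. Expanding $x^{-2}R_{n,3}$ in powers of $1/x$, and using (S2) and $\rho\le0.8n$, gives
$$
|g^1|\le\frac{\rho^5}{(a^2-\rho^2)(b^2-\rho^2)}\le\frac t\pi\cdot\frac{0.512n^3}{0.36n^2\cdot4n}<0.12t .
$$
Hence $g_n(t)>0$.

*Suppose $t\ge2n^2$.* The harmonic function $\operatorname{Re}U(re^{i\phi})$ equals $\frac12\sin(2\pi\rho\cos\phi)$ on the unit circle. Hence $|U(r)|\le1/2$ for $0\le r\le1$. For $k\in\{a,b\}$, the generating function of the $J_j$ gives
$$
U(\rho/k)+U(k/\rho)=\sin(t/k+\pi k)=\epsilon\sin(t/k).
$$
Thus $|\sin(t/k)-\epsilon U(\rho/k)|\le3/2$, whether $\rho\le k$ or $\rho\ge k$. Since $(a^3+b^3)/(b^2-a^2)=n^2/2+b$ and $t\ge10$,
$$
g_n/2\ge t-\rho-\tfrac32(n^2/2+b)\ge t(1-0.2-0.675)>0 .
$$

### S2.4 The case $d=2$: a contour integral, and large $t$

Write $f=f_{n,2}=\sum_{k=1}^{n+1}a_k\sin k\theta$. Then
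$$
R(x):=R_{n,2}(x)=\sum_k\frac{ka_k}{1+k^2x^2},\qquad\sum_kka_k=1,\qquad A:=(n+1)a_{n+1}=(n+1)\binom{2n}n4^{-n}.
$$
By Lemma S1, $R\le1$ and $a_k\le0$ for $k\le n$. Hence $\sum_kk|a_k|=2A-1$.

Put $s=2\sqrt t$. Differentiating the second pair in (S2) twice in $\theta$ gives
$$
\Lambda:=\frac{\sqrt\pi}s\,g_n(t)=\int_0^\pi f(\theta)\,\partial_\theta^2\operatorname{sinc}(s\sqrt\theta)\,d\theta .
$$
Integrate by parts twice, using $f'(0)=1$ and $f'(\pi)=-\epsilon$, and set $\theta=y^2$. With $h=ie^{-isy}/(sy)$, we obtain
$$
\Lambda=1+\operatorname{Re}\left\{\epsilon\,h|_{y=\sqrt\pi}+\frac{2i}s\int_0^{\sqrt\pi}e^{-isy}f''(y^2)\,dy\right\}.
$$
Deform the path so that it runs from $0$ to $-i\infty$, and then from $-i\infty$ to $\sqrt\pi$. The first part contributes
$$
\frac2s\int_0^\infty e^{-sr}f''(-r^2)\,dr=\frac1{s\sqrt\pi}\int_0^\infty e^{-tx}x^{-3/2}\{1-R(x)\}\,dx\ge0 .
$$
The equality follows from $1-R(x)=\int_0^\infty e^{-\theta/x}f''(-\theta)\,d\theta$ and $\int_0^\infty x^{-3/2}e^{-tx-\theta/x}dx=\sqrt{\pi/\theta}\,e^{-s\sqrt\theta}$.

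Therefore $\Lambda\ge1-|I|$, where
$$
I=\epsilon\,h|_{y=\sqrt\pi}+\frac{2i}s\int_{-i\infty}^{\sqrt\pi}e^{-isy}f''(y^2)\,dy. \tag{S3}
$$
We shall prove $|I|\le1$ for all $t\ge5.1(n+1)$. Together with Lemma S1, this gives $g_n\ge0$.

**Lemma S2.** *For every real $w$, $\left|\int_{-\infty}^we^{iv^2}dv\right|\le2.11$.*

*Proof.* For $w>0$, integration along the rays from $w$ in the directions $e^{i\pi/4}$ and $i$ gives $|\int_w^\infty e^{iv^2}dv|\le\min\{\sqrt\pi/2,1/(2w)\}$. The integral over the whole line has modulus $\sqrt\pi$. This settles $w\le0$ and $w\ge3/2$.

For $0\le w\le3/2$, the inequality $\cos v\le1-v^2/2+v^4/24$ gives
$$
\left|\int_0^we^{iv^2}dv\right|^2\le w^2-\tfrac4{45}w^6+\tfrac{16}{4725}w^{10}.
$$
The right side increases on this interval and stays below $1.44$. Finally, $\sqrt\pi/2+1.2<2.11$. ∎

Expand $f''$ into exponentials in (S3). For the term $e^{iky^2}$, rotate the path to $(-\infty,\sqrt\pi]$ and complete the square. Lemma S2 bounds the integral by $2.11/\sqrt k$. For the term $e^{-iky^2}$, use the vertical ray ending at $\sqrt\pi$. The integral is at most $(s+2k\sqrt\pi)^{-1}\le\frac14k^{-1/2}(\pi t)^{-1/4}$. Consequently $|I|\le1$ whenever
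$$
2\sqrt t\ge\pi^{-1/2}+\sqrt{n+1}\,(2A-1)\left\{2.11+\tfrac14(\pi t)^{-1/4}\right\}. \tag{S4}
$$

*Let $n\le5$ and $t\ge5.1(n+1)$.* Divide (S4) by $\sqrt{n+1}$. The left side exceeds $4.516$. For $n\le4$, the right side is at most $0.565+1.735\times2.235<4.45$. For $n=5$, it is at most $0.231+1.954\times2.19<4.511$. So (S4) holds.

*Let $n\ge6$ and $t\ge1.44n^2$.* Since $\binom{2n}n4^{-n}\le(\pi n)^{-1/2}$, the right side of (S4) is at most
$$
0.565+(1.129n+1.78-\sqrt n)(2.11+0.172/\sqrt n)\le2.383n-1.915\sqrt n+4.28<2.4n .
$$
So (S4) holds again.

### S2.5 The case $d=2$: the remaining range

It remains to treat $n\ge6$ and $5.1(n+1)\le t\le1.44n^2$. Put
$$
N=n+\tfrac12,\qquad\lambda=t/N\ge5.1\{1+1/(2N)\},\qquad y_0=\sqrt t/N<1.2,\qquad\kappa=\sqrt{2/(\pi N)},
$$
and write $\theta=y^2=\xi+i\eta$. Note that $sy_0=2\lambda$ and $\sqrt2\,s\kappa/4=\sqrt{\lambda/\pi}$.

**The kernel.** Take the path in (S3) to avoid the origin, and reverse the integrations by parts. This gives
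$$
I=\int_{-i\infty}^{\sqrt\pi}K(y)f(y^2)\,dy,\qquad K=-\frac{is}{2y^2}e^{-isy}H,\qquad H=1+3z+3z^2,\qquad z=\frac1{isy}.
$$
We shall use the identity
$$
|H|^2=1+3|z|^2+9|z|^4+6\operatorname{Re}z\,(1+3|z|^2+2\operatorname{Re}z). \tag{S5}
$$

**Splitting $f$.** Mehler's formula (Szegő, 1975, §4.8) reads
$$
P_{n,2}(\cos\theta)=\frac2\pi\operatorname{Im}\int_\theta^\pi\frac{e^{iN\phi}\,d\phi}{\sqrt{2\cos\theta-2\cos\phi}}.
$$
Move the path to the vertical rays above $\theta$ and $\pi$. The second ray contributes a real number to the integral. We obtain Stieltjes' representation $f=(q+q^*)/2$ on the strip $0<\xi<\pi$, where
$$
q(\theta)=\frac2\pi e^{i(N\theta-\pi/4)}\sin\theta\int_0^\infty\frac{e^{-2Nv}\,dv}{\sqrt{\sinh v\,\sin(\theta+iv)}},\qquad q^*(\theta)=\overline{q(\bar\theta)} .
$$
The function $q$ is holomorphic on the union of this strip and the upper half-plane. We claim that
$$
|q(\theta)|\le\kappa\mu\,e^{-N\eta}|\sin\theta|^{1/2},\qquad\mu^2=\begin{cases}1,&\eta\ge0,\\[2pt]1+\dfrac{\max(1,1/\xi)}{4n},&\eta<0,\ 0<\xi\le\pi/2.\end{cases} \tag{S6}
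$$

Indeed, $\sinh v\ge v$ gives (S6) with $\mu$ replaced by $E|\sin\theta/\sin(\theta+iV)|^{1/2}$, where $V$ is gamma distributed with shape $1/2$ and rate $2N$. For $\eta\ge0$ the ratio is at most one. In the second case, $|\cot(\theta+iv)|\le m:=\max(1,1/\xi)$, so
$$
\left|\frac{\sin\theta}{\sin(\theta+iv)}\right|\le\cosh v+m\sinh v\le1+m(e^v-1).
$$
Since $Ee^V=\{1+1/(2n)\}^{1/2}\le1+1/(4n)$, Jensen's inequality proves (S6).

**The contour.** Let $y_1=y_0(0.55-0.45i)$ and $y_2=\sqrt\pi+i(\sqrt\pi-y_0)$. The segment $[y_1,y_2]$ passes through the saddle point $y_0$. Start from the path $y_1-i\infty\to y_1\to y_0\to\sqrt\pi$, and split $f$ after $y_1$. Moving the $q$ part upward and the $q^*$ part downward gives
$$
I=\underbrace{\tfrac12\int_{y_1}^{y_2}Kq}_{I_1}+\underbrace{\int_{y_1-i\infty}^{y_1}Kf}_{I_2}+\underbrace{\tfrac12\int_{y_1}^{y_1-i\infty}Kq^*}_{I_3}+\underbrace{\tfrac12\int_{y_2}^{\sqrt\pi}Kq+\tfrac12\int_{\sqrt\pi-i\infty}^{\sqrt\pi}Kq^*}_{I_4},
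$$
with all paths straight. The deformations at infinity are justified by exponential decay. For $q^*$ this follows from (S6), and for $f$ from $2(n+1)\operatorname{Re}y_1<s$.

**Bound for $I_1$.** Write $y=y_0(1+b+ib)$, $b\ge-0.45$, and $D=|y/y_0|^2=1+2b+2b^2\ge1/2$. Then $s\operatorname{Im}y-N\eta=-2\lambda b^2$. Since $\operatorname{Re}y\le\sqrt\pi$, we have $\eta^2\le4\pi\lambda b^2/N$, and so
$$
|\sin\theta/\theta|^{1/2}\le(\sinh\eta/\eta)^{1/2}\le e^{\eta^2/12}\le e^{\pi\lambda b^2/(3N)} .
$$
Put $\lambda'=\lambda\{1-\pi/(6N)\}$. As $N\ge6.5$, we have $\lambda'\ge5$ and $\{\lambda/(2\lambda')\}^{1/2}\le0.7375$. By (S6),
$$
|I_1|\le\sqrt{\lambda/\pi}\int e^{-2\lambda'b^2}|H|\mu D^{-1/2}\,db\le0.7375\,\{E(D^{-1})\,E(|H|^2\mu^2)\}^{1/2}.
$$
In the expectations, $b$ is a centered normal variable of variance $1/(4\lambda')\le0.05$, and the integrands are set to zero off the segment. Since $D^{-1}\le1-2b+2b^2$, we get $E(D^{-1})\le1.1$.

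On the segment, $|z|^2=1/(4\lambda^2D)$ and $\operatorname{Re}z=-b/(2\lambda D)$. For $b\ge0$, (S5) gives $|H|^2\mu^2\le1.031$.

For $b=-w<0$, we have $|z|^2\le0.02$ and $\operatorname{Re}z\le0.2w\le0.09$. Hence $|H|^2\le1.064+1.49w$. Also $\xi=y_0^2(1-2w)$ lies in $(0,\pi/2)$, and $n\xi\ge5(1-2w)$. Since $w\le0.45$,
$$
\mu^2\le1+\frac1{20(1-2w)}\le1.05+0.1w+2w^2 .
$$
Therefore $|H|^2\mu^2\le1.1172+1.671w+2.277w^2+2.98w^3$.

The first three moments of $|b|$ are at most $0.1785$, $0.05$ and $0.01785$. Thus $E(|H|^2\mu^2)\le(1.031+1.583)/2=1.307$, and
$$
|I_1|\le0.7375\sqrt{1.1\times1.307}<0.885 .
$$

**Bounds for $I_2$ and $I_3$.** Here $y=y_0(0.55-iw)$ with $w\ge0.45$. We have $|z|^2\le0.02$ and $\operatorname{Re}z\le1/(2.2\lambda)\le0.091$, so $|H|\le1.32$ by (S5).

The cosine coefficients of $P_{n,2}(\cos\theta)$ are nonnegative. Hence $f(\theta)/\theta=E\cos(W\theta)$ for a random variable $W$ with
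$$
|W|\le n+1,\qquad EW^2=\frac{n(n+1)}2+\frac13\le\frac{(n+1)^2}2 .
$$
As $\cosh\sqrt{\cdot}$ is convex, $|f(\theta)/\theta|\le\frac12[1+\cosh\{(n+1)\eta\}]$. Moreover $(n+1)|\eta|\le1.185\lambda w$. Using $\lambda\ge5.1$, we obtain
$$
|I_2|\le0.66\lambda\int_{0.45}^\infty e^{-2\lambda w}\{1+\cosh(1.185\lambda w)\}\,dw\le0.33\left(e^{-0.9\lambda}+\frac{e^{-0.366\lambda}}{0.815}+\frac{e^{-1.43\lambda}}{3.185}\right)<0.067 .
$$
For $I_3$, (S6) gives $|q^*|\le\kappa|y|$, and $|y|\ge y_0/\sqrt2$. Hence
$$
|I_3|\le1.32\sqrt{\lambda/\pi}\;\frac{e^{-0.9\lambda}}{2\lambda}<0.002 .
$$

**Bound for $I_4$.** On $y=\sqrt\pi\pm ir$, we have $|\eta|=2\sqrt\pi r$ and $|\sin\theta|\le|\theta-\pi|e^{|\eta|}\le2r|y|e^{|\eta|}$. Also $|z|\le0.048$. So $|H|\le H_+=1.01$ on the upper ray, where $\operatorname{Re}z\le0$, and $|H|\le H_-=1.16$ on the lower ray.

Let $p=\rho/n\le0.678$. By (S6), the two terms of $I_4$ are bounded by
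$$
\frac{s\kappa H_\pm}{4\pi^{3/4}}\int_0^\infty\sqrt{2r}\,e^{-2\sqrt\pi(n\mp\rho)r}\,dr=\frac{\sqrt2\,H_\pm}{8\pi\sqrt{nN}}\cdot\frac p{(1\mp p)^{3/2}} .
$$
Since $nN\ge39$,
$$
|I_4|\le0.00902\,(1.01\times3.72+1.16\times0.32)<0.038 .
$$

Altogether, $|I|<0.885+0.067+0.002+0.038=0.992<1$. Hence $g_n\ge0$ for $d=2$, and Theorem 1 is proved. ∎

## S3 Proofs of Theorem 2 and Corollary 1

**Proof of Theorem 2.** For $\beta=1/2$, (4) gives
$$
F_n(x)=(d-1)!\,x^{d/2-\delta}\{1+(-1)^{n+d}e^{-\pi/\sqrt x}\}R_{n,d}(\sqrt x),\qquad\frac{F_{n+2}(x)}{F_n(x)}=\frac{1+n^2x}{1+(n+d+1)^2x}.
$$
The ratio is CM, which proves (i).

For $n=0,1$, the function $R_{n,d}(\sqrt x)$ is a product of CM factors $(1+k^2x)^{-1}$. By (S1), $x^{-1/4}(1\pm e^{-\pi/\sqrt x})$ is CM. This proves (ii).

Suppose the function in (iii) is valid. Then its zeroth Gegenbauer coefficient is positive definite in $u$. Being analytic near zero, this coefficient has nonnegative Taylor coefficients in the variable $v=u/i$. Up to a positive constant it equals
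$$
Q(v)=\{1+(-1)^de^{-\pi c/\sqrt{1-v^2}}\}\,r(v),\qquad r(v)=R_{0,d}\big(\sqrt{1-v^2}/c\big).
$$
Here $r$ is rational, has no pole in $|v|\le1$, and satisfies $r(1)=1$. So $Q(v)=\sum_kQ_kv^k$ for $|v|<1$, with $Q_k\ge0$.

As $v\uparrow1$, each derivative of $Q$ tends to the corresponding derivative of $r$. By monotone convergence, $\sum_k\binom kjQ_k=r^{(j)}(1)/j!$ for every $j$. Summing over $j$ gives $\sum_kQ_k(1+\varepsilon)^k<\infty$ for small $\varepsilon>0$. Thus $Q$ is analytic at $1$ and agrees with $r$ near $1$. This contradicts the formula for $Q$, and proves (iii). ∎

**Proof of Corollary 1.** The kernel $\Psi$ is positive and cnd. For $0<\nu<1/2$, the classical integral for $K_{-\nu}=K_\nu$ gives
$$
G(\nu)M_\nu(r)=2\sqrt\pi\int_1^\infty e^{-rv}(v^2-1)^{-\nu-1/2}\,dv .
$$
The function in the corollary is therefore an integral over $v$ of kernels
$$
a_v(t)\,a_v(t')\,\Psi(t,t')^{-\delta}\exp\{-v\theta/\Psi(t,t')^{1/2}\},\qquad a_v(t)=\left[\frac{2\sqrt\pi\,(v^2-1)^{-\nu(t)-1/2}}{G\{\nu(t)\}\,\alpha(t)^{2\delta}}\right]^{1/2}.
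$$
Each of these is valid by Theorem 2(ii). For $\nu\equiv1/2$, apply Theorem 2(ii) directly to $M_{1/2}(r)=e^{-r}$. ∎
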